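\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{CONJ}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\germe}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}

\title[The number of centers]{The number of centers of polynomial vector fields}
\author{Claude}
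\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of centers of a real planar polynomial vector field by reducing it modulo primes. In the presence of one non-resonant singularity, we obtain the sharp bounds of $8$ and $13$ centers in degrees four and five, and of $18$ and $25$ nondegenerate centers in degrees six and seven. A vector field exceeding these bounds would disprove the Ekedahl--Shepherd-Barron--Taylor conjecture. In every degree, we prove the bound $\lfloor (n^2+1)/2\rfloor$ for two classes of integrable vector fields, and a bound in terms of the Camacho--Sad indices at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The number of centers}

Throughout this text, $V=P\de_x+Q\de_y$ is a vector field with coprime polynomial coefficients, and $n=\max(\deg P,\deg Q)\ge 2$ is its degree. We write
\[
\omega=P\,dy-Q\,dx,\qquad \delta=P_x+Q_y,
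\]
and we denote by $\F$ the foliation of $\Pj^2$ defined by $\omega$. When $V$ is real, a \emph{center} is a real zero having a punctured neighborhood filled with periodic orbits. It is \emph{nondegenerate} if its linear part is invertible. Set
\[
b_n=\frac{n^2+n}{2},\qquad m_n=\left\lfloor\frac{n^2+1}{2}\right\rfloor .
\]

Let $\mathcal C_n$ be the maximal number of centers of a real polynomial vector field of degree $n$. Cima, Gasull and Ma\~nosas \cite{CGM1,CGM2} proved that the maximum among Hamiltonian vector fields is $m_n$, and that
\[
m_n\le \mathcal C_n\le b_n-1 .
\]
The two bounds agree for $n=2,3$. The determination of $\mathcal C_n$ for $n\ge4$ is one of the problems in Gasull's list \cite{Gasull}. As far as we know, the inequalities above are still the best available, and it is not known whether $\mathcal C_4$ is $8$ or $9$.

The upper bound comes from the Euler--Jacobi formula, which sees only the linear part of a center. In this work we use the center condition to arbitrarily high order.

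\subsection{Transverse jets and Morse centers}

A \emph{Morse center} of a complex vector field is a zero with invertible linear part, near which there is a holomorphic first integral with a Morse critical point. By the Poincar\'e--Lyapunov theorem, nondegenerate real centers are Morse centers.

The statement of Theorem \ref{THM:factor} below is in the spirit of an idea of Fazoli \cite[Sections 4 and 6]{Fazoli}. The transverse jets of a foliation extend across the singularities at which it is defined by a closed $1$-form. If there are enough such singularities, the first sheaf of transverse jets of the Bott connection has a horizontal meromorphic splitting with poles of small degree.

In \cite{Fazoli} the splitting comes from a computation of Chern classes, which needs about three quarters of the singularities to be of this kind. Only about one half of them can be real centers. We reach this range by working modulo a prime $p$. There the $p$-th power of $V$ provides an inverse integrating factor, and the jets of order about $2p$ of the local first integrals control its vanishing at the centers.

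We say that $V$ is \emph{$p$-closed} if $V^p$ is proportional to $V$ modulo almost every prime (see Section \ref{SS:reduction}). An \emph{inverse integrating factor} of $V$ is a nonzero polynomial $F$ such that $V(F)=\delta F$, that is, such that $\omega/F$ is closed.

\begin{THM}\label{THM:factor}
Let $V$ be a complex vector field of degree $n$ which is not $p$-closed. Suppose that no nonzero polynomial of degree at most $n-2$ vanishes at all its Morse centers. Then $V$ has an inverse integrating factor of degree at most $n+1$.
\end{THM}

For $n=2$ a single center suffices, and the statement is contained in Dulac's classification \cite{Dulac}. The use of $V^p$ to produce invariant curves and closed forms in positive characteristic is due to Brunella--Nicolau \cite{BN} and Pereira \cite{Pereira}, and was developed by Mendson--Pereira \cite{MP}.

\subsection{Integrable vector fields}

In every degree, the Hamiltonian bound extends to two classes of integrable vector fields. The singularities are allowed to be degenerate.

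\begin{THM}\label{THM:integrable}
Let $V$ be a real vector field of degree $n$. If $V$ has an inverse integrating factor of degree at most $n+1$, or a rational first integral, then $V$ has at most $m_n$ centers.
\end{THM}

The second case is a real counterpart of a theorem of Galindo and Monserrat \cite{GM}: an algebraically integrable foliation of degree $n$ with nondegenerate singularities has at least $n+1$ dicritical points.

\subsection{Degrees four to seven}

The following is our main result.

\begin{THM}\label{THM:main}
Let $V$ be a real vector field of degree $n\ge4$. Suppose that $V$ is not $p$-closed, or that it has a rational first integral. Then $V$ has at most $\max(m_n,b_n-2)$ centers, and at most $\max(m_n,b_n-3)$ nondegenerate centers.
\end{THM}

The hypothesis is expected to hold for every vector field, by the following special case of a conjecture of Ekedahl, Shepherd-Barron and Taylor \cite{EST}. See \cite{Bost,Liu} for what is known about it.

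\begin{CONJ}
Every $p$-closed planar polynomial vector field has a rational first integral.
\end{CONJ}

The hypothesis is also easy to check in practice. Let us call a singularity of $\F$ \emph{non-resonant} if its eigenvalues are nonzero and their quotient is not rational. It may be real or not, finite or at infinity. Every hyperbolic focus is non-resonant.

\begin{COR}\label{COR:low}
Let $V$ be a real vector field of degree $n$ with a non-resonant singularity.
\begin{enumerate}[label=(\alph*)]
\item If $n=4$ or $5$, then $V$ has at most $8$ or $13$ centers, respectively.
\item If $n=6$ or $7$, then $V$ has at most $18$ or $25$ nondegenerate centers, respectively.
\end{enumerate}
These four bounds are attained. If the conjecture above holds, they are valid for all vector fields, and in particular $\mathcal C_4=8$ and $\mathcal C_5=13$.
\end{COR}

\subsection{The line at infinity}

In arbitrary degree, each independent irrational number among the Camacho--Sad indices at infinity lowers the bound by one.

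\begin{THM}\label{THM:rank}
Let $V$ be a real vector field of degree $n$. Suppose that the line at infinity is invariant and contains $n+1$ distinct singularities. Let $r$ be the dimension of the $\Q$-vector space spanned by its Camacho--Sad indices. Then $V$ has at most $b_n-r+1$ nondegenerate centers. In particular, it has at most $m_n$ of them if $r>\lfloor n/2\rfloor$.
\end{THM}

\subsection{What remains open}

We do not determine any new value of $\mathcal C_n$ unconditionally. In Theorem \ref{THM:main} we are unable to exclude $p$-closed vector fields without rational first integral, of which no example is known. Moreover, for $n\ge8$ the bound $b_n-3$ is larger than $m_n$. The proof shows that a vector field with more than $m_n$ centers either disproves the conjecture above, or has all its nondegenerate centers on a curve of degree at most $n-2$.

\subsection{Structure of the paper}

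In Section \ref{S:jets} we study Morse centers modulo primes and prove Theorem \ref{THM:factor}. In Section \ref{S:residue} we collect the properties of the residue form on the singular scheme of a real foliation. Section \ref{S:integrable} contains the proof of Theorem \ref{THM:integrable}. The remaining statements are proved in Section \ref{S:bounds}.

\section{Morse centers modulo primes}\label{S:jets}

In this section $V$ is a complex vector field, and $C$ is a nonempty set of Morse centers of $V$. We denote by $I_C(m)$ the space of polynomials of degree at most $m$ vanishing on $C$.

\subsection{The first sheaf of transverse jets}

Let us recall the dictionary of \cite[Section 4]{Fazoli} in our setting. Over $\C^2$, the first sheaf of transverse jets of the Bott connection consists of the pairs $(h,\eta)$, where $h$ is a function, $\eta$ is a $1$-form, and
\[
h\,d\omega=\eta\wedge\omega .
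\]
A pair with $h\neq0$ is a meromorphic splitting of the projection $(h,\eta)\mapsto h$. It corresponds to the extension $\omega\mapsto(\eta/h)\otimes\omega$ of the Bott connection.

An inverse integrating factor $F$ gives the splitting $(F,dF)$. This splitting is horizontal, because the corresponding connection is flat. Near a Morse center we have $\omega=u\,df$ with $u$ a unit, and $(u,du)$ is a horizontal splitting without poles. We will work directly with the polynomial $F$ and the jets of the local first integral $f$.

\subsection{Reduction modulo primes}\label{SS:reduction}

Let $A\subset\C$ be a finitely generated ring containing the coefficients of $V$. We enlarge $A$ by finitely many elements whenever convenient. A property holds for \emph{almost all} $\p$ if it holds for all the maximal ideals in a nonempty open subset of $\Spec A$. The residue field $k=A/\p$ is finite, and we denote its characteristic by $p$.

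Over $k$, the operator $V^p$ is a derivation. Set
\[
\Delta=\omega(V^p)=V(x)V^p(y)-V(y)V^p(x)\in k[x,y].
\]
By definition, $V$ is $p$-closed if $\Delta=0$ for almost all $\p$. This depends only on $\F$, and not on $A$ or on the vector field generating $\F$.

For almost all $\p$, the polynomials $P$ and $Q$ keep their degrees and remain coprime, and the spaces $I_C(n-2)$ and $I_C(n-1)$ are compatible with reduction. We always assume this.

\begin{lemma}\label{L:Delta}
We have $V(\Delta)=\delta\Delta$ and $\deg\Delta\le p(n-1)+n+1$.
\end{lemma}
\begin{proof}
The first assertion follows from $\mathcal L_V\omega=\delta\omega$ and $[V,V^p]=0$. The second holds because $V$ raises degrees by at most $n-1$.
\end{proof}

We will need the following variant of a classical theorem of Kronecker.

\begin{lemma}\label{L:Kronecker}
Let $\mu_1,\dots,\mu_r\in A$ be linearly independent over $\Q$, and let $\psi_1,\dots,\psi_r\in A$. If $\sum_j\mu_j\psi_j^p\in\p$ for almost all $\p$, then $\psi_1=\dots=\psi_r=0$.
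\end{lemma}
\begin{proof}
Suppose that $\psi_1\ne0$. After localizing, we may assume that $\psi_1$ is a unit and that the congruence holds for every $\p$.

There is a morphism $A\to\overline\Q$ which is injective on the $\Q$-span $M$ of the $\mu_j$. This is clear if $A\otimes\Q$ is a field. Otherwise, choose finitely many closed points of $\Spec(A\otimes\Q)$ at which no nonzero element of $M$ vanishes simultaneously, and an irreducible curve through them. The nonzero elements of $M$ have a bounded number of geometric zeros on this curve. So any closed point of the curve of large degree works.

We may therefore assume that $A$ lies in a Galois number field $K$. By Chebotarev's theorem, $\sum_j\mu_j\sigma(\psi_j)=0$ for every $\sigma\in\mathrm{Gal}(K/\Q)$. Equivalently, $\sum_j\sigma(\mu_j)\psi_j=0$ for every $\sigma$. The matrix $(\sigma(\mu_j))$ has rank $r$, so all the $\psi_j$ vanish. This is a contradiction.
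\end{proof}

\begin{lemma}\label{L:nonresonant}
If $\F$ has a non-resonant singularity, then $V$ is not $p$-closed.
\end{lemma}
\begin{proof}
Near such a point, $\F$ is generated by $v=x\de_x+\lambda y\de_y+\cdots$ with $\lambda\notin\Q$. The quadratic part of $v(x)v^p(y)-v(y)v^p(x)$ is $(\lambda^p-\lambda)xy$. Apply Lemma \ref{L:Kronecker} with $\mu=(1,\lambda)$ and $\psi=(\lambda,-1)$.
\end{proof}

\subsection{The jet of the first integral at a Morse center}

For a point with maximal ideal $\m=(x,y)$ over $k$, we write $\m^{[p]}=(x^p,y^p)$. This ideal does not depend on the coordinates.

\begin{prop}\label{P:local}
Let $q$ be a Morse center of $V$, with maximal ideal $\m$. Then $\m^2\Delta\subset\m^{[p]}$ for almost all $\p$.
\end{prop}
\begin{proof}
Changing formal coordinates, or multiplying $V$ by a nonzero constant, multiplies $\Delta$ by a unit. Hence we may assume that $q=0$, that $V=x\de_x-y\de_y+\cdots$, and that $p\ge5$. We first work in characteristic zero, in the ring $A_\p[[x,y]]$, with $\m=(x,y)$. Integers prime to $p$ are units in this ring.

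To remove the term $x^ay^b\de_x$ or $x^ay^b\de_y$ by the Poincar\'e--Dulac procedure, one divides by $a-b-1$ or $a-b+1$, respectively. For $a+b\le p-2$, these integers are zero or units. Thus, after a change of coordinates defined over $A_\p$,
\[
V(x)\in(x)+\m^{p-1},\qquad V(y)\in(y)+\m^{p-1}.
\]
It follows that the monomial ideal
\[
J=(x^p,y^p)+\m^{2p-2}
\]
satisfies $V(J)\subset J$.

Let $f=xy+\dots=\sum f_{ab}x^ay^b\in\C[[x,y]]$ be a first integral. Replacing $f$ by a power series in $f$, we may assume that $f_{aa}=0$ for $a\ge2$.

\begin{claim}
If $x^ay^b\notin J$, then $f_{ab}\in A_\p$.
\end{claim}

We argue by induction on $a+b$, and we may assume that $a\ne b$. Consider the coefficient of $x^ay^b$ in the equation $V(f)=0$. The monomials of $f$ lying in $J$ do not contribute to it, because $V(J)\subset J$. So $(a-b)f_{ab}$ is an $A_\p$-linear combination of coefficients of monomials of smaller degree outside $J$. Since $0<|a-b|<p$, the claim follows.

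Let $g$ be the sum of the terms of $f$ outside $J$. Then $g\in A_\p[x,y]$ and $V(g)\in J$, so $V^p(g)\in J$ as well. Now reduce modulo $\p$. The identities
\[
\Delta\,g_x=V(g)V^p(y)-V^p(g)V(y),\qquad
\Delta\,g_y=V^p(g)V(x)-V(g)V^p(x),
\]
together with $(g_x,g_y)=\m$, give $\m\Delta\subset J$. Finally, $\m J\subset\m^{[p]}$, because $\m^{2p-1}\subset(x^p,y^p)$.
\end{proof}

\subsection{Frobenius coefficients}

Since $k$ is perfect, every $\Phi\in k[x,y]$ can be written in a unique way as
\[
\Phi=\sum_{0\le a,b<p}x^ay^b\,\Phi_{ab}^{\,p},\qquad \Phi_{ab}\in k[x,y].
\]
Different summands have no monomial in common, so
\begin{equation}\label{E:degree}
a+b+p\deg\Phi_{ab}\le\deg\Phi .
\end{equation}
The uniqueness also gives the following fact.
\begin{enumerate}[label=$(\ast)$]
\item If $g_1,\dots,g_h$ are linearly independent over $k$, and $\sum g_j^pG_j=0$ with $\deg G_j<p$, then all the $G_j$ vanish.
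\end{enumerate}

\begin{lemma}\label{L:coefficients}
Let $R$ be $P^2$ or $Q^2$. For almost all $\p$, every $(R\Delta)_{ab}$ belongs to $I_C(n-1)$.
\end{lemma}
\begin{proof}
Let $q=(x_0,y_0)\in C$. Since $R\in\m^2$, Proposition \ref{P:local} gives
\[
R\Delta=(x-x_0)^p\Phi+(y-y_0)^p\Psi
\]
for some polynomials $\Phi$ and $\Psi$. Hence $(R\Delta)_{ab}=(x-x_0)\Phi_{ab}+(y-y_0)\Psi_{ab}$ vanishes at $q$. When $p>3n+1$, the bound on the degree follows from Lemma \ref{L:Delta} and (\ref{E:degree}).
\end{proof}

\subsection{Proof of Theorem \ref{THM:factor}}

Let $C$ be the set of all Morse centers, so that $I_C(n-2)=0$. Take $\p$ as in Lemma \ref{L:coefficients}, with $p>5n+1$. Let $g_1,\dots,g_h$ be a basis of $I_C(n-1)$ over $k$.

Let $R$ be $P^2$ or $Q^2$. Every nonzero $(R\Delta)_{ab}$ has degree exactly $n-1$. By (\ref{E:degree}), it can occur only when $a+b\le\deg R+n+1$. Therefore
\[
R\Delta=\sum_jg_j^p\,F_j^R,\qquad \deg F_j^R\le\deg R+n+1 .
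\]
By $(\ast)$, we have $Q^2F_j^{P^2}=P^2F_j^{Q^2}$. Since $P$ and $Q$ are coprime, $F_j^R=RF_j$ for a polynomial $F_j$ of degree at most $n+1$. Thus
\[
\Delta=\sum_jg_j^p\,F_j .
\]
Lemma \ref{L:Delta} now gives $\sum_jg_j^p\,(V(F_j)-\delta F_j)=0$. Using $(\ast)$ again, we obtain $V(F_j)=\delta F_j$ for every $j$.

Consider the linear map $F\mapsto V(F)-\delta F$ on polynomials of degree at most $n+1$. We have shown that, for almost all $\p$, it is not injective modulo $\p$ whenever $\Delta\ne0$. Since $V$ is not $p$-closed, this happens for a Zariski dense set of $\p$. So the maximal minors of this map vanish in $A$, and it has a nonzero kernel over $\C$. \qed

\subsection{The line at infinity}

Let $V_n$ and $\omega_n$ be the homogeneous parts of degree $n$ of $V$ and $\omega$. Set $\Pi=\omega_n(x\de_x+y\de_y)$. The line at infinity is invariant exactly when $\Pi\neq0$, and its singularities are then the zeros of $\Pi$.

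Suppose that $\Pi=\ell_0\cdots\ell_n$ is a product of pairwise non-proportional linear forms. Then
\[
\frac{\omega_n}{\Pi}=\sum_{i=0}^n\lambda_i\frac{d\ell_i}{\ell_i},\qquad\sum\lambda_i=1,
\]
and the $\lambda_i$ are the Camacho--Sad indices of the line at infinity.

\begin{prop}\label{P:rank}
If the $\lambda_i$ span a $\Q$-vector space of dimension $r$, then $\dim I_C(n-1)\ge r-1$.
\end{prop}
\begin{proof}
The quotients $k_i=V_n(\ell_i)/\ell_i$ are binary forms of degree $n-1$, and $\sum\lambda_ik_i=0$. This is the only linear relation among them. Indeed, if $\sum\nu_ik_i=0$, then $\sum\nu_i\,d\ell_i/\ell_i$ is a multiple of $\omega_n/\Pi$ by a rational function. Contracting with the radial vector field shows that this function is constant. Hence the $k_i$ span the $n$-dimensional space of binary forms of degree $n-1$.

Let $W$ be the space of homogeneous parts of degree $n-1$ of the elements of $I_C(n-1)$. Modulo $\p$, Jacobson's identity gives
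\[
V_n^p(\ell_i)/\ell_i=k_i^p+V_n^{p-1}(k_i).
\]
So the homogeneous part of $\Delta$ of degree $p(n-1)+n+1$ is
\[
\omega_n(V_n^p)=\Pi\sum\lambda_ik_i^p=\Pi\,\kappa^p,\qquad\text{where }\kappa=\sum\lambda_i^{1/p}k_i .
\]
Let $x^ay^b$ be a monomial occurring in the leading form of $P^2\Pi$. The part of degree $n-1$ of $(P^2\Delta)_{ab}$ is $\kappa$, up to a nonzero constant. By Lemma \ref{L:coefficients}, $\kappa$ belongs to the reduction of $W$ for almost all $\p$.

Let $\phi$ be a linear functional vanishing on $W$, and set $\phi_i=\phi(k_i)$. We may assume that $\phi$ is defined over $A$. Raising the equality $\phi(\kappa)=0$ to the $p$-th power, we obtain $\sum\lambda_i\phi_i^p\in\p$ for almost all $\p$.

Write $\lambda_i=\sum_jc_{ij}\mu_j$, where $\mu_1,\dots,\mu_r$ are linearly independent over $\Q$, and $(c_{ij})$ is a rational matrix of rank $r$. By Lemma \ref{L:Kronecker}, $\sum_ic_{ij}\phi_i=0$ for every $j$. Thus the functionals $\phi$ form a space of dimension at most $n+1-r$. It follows that $\dim W\ge r-1$.
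\end{proof}

\section{The residue form of a real foliation}\label{S:residue}

From now on $V$ is real. We follow the method of Petrovskii and Khovanskii \cite{Khovanskii}, which was applied to centers in \cite{CGM1}. We formulate it on the projective plane, in order to include degenerate singularities at infinity.

\subsection{The residue form}

Let $d$ be the degree of $\F$. Then $d=n$ if the line at infinity $L$ is invariant, and $d=n-1$ otherwise. The cotangent sheaf of $\F$ is $\Omega_\F=\germe(d-1)$.

At a singularity $q$, let $v=v_1\de_x+v_2\de_y$ be a local generator of $\F$. The space
\[
\A_q=\germe_q/(v_1,v_2)\otimes\Omega_\F
\]
has dimension $\mu_q$, the Milnor number. It carries the symmetric bilinear form
\[
\langle R,S\rangle_q=\Res_q\begin{bmatrix}R(v)S(v)\,dx\wedge dy\\ v_1,\ v_2\end{bmatrix}.
\]
This form is nondegenerate and independent of the choices \cite[Chapter 5]{GH}.

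Let $\A$ be the orthogonal sum of the $\A_q$. It has dimension $d^2+d+1$, and it has a real structure. By the Koszul resolution of the singular scheme, the space
\[
U=H^0(\Pj^2,\germe(d-1))
\]
injects into $\A$. By the global residue theorem, $U$ is totally isotropic. Since $\dim U=b_d$, we have $\dim U^\perp/U=1$.

For a singularity $q$, define
\[
\pi_q=\begin{cases}(\mu_q+\ind_q)/2&\text{if $q$ is real,}\\ \mu_q/2&\text{otherwise,}\end{cases}
\]
where $\ind_q$ is the Poincar\'e--Hopf index. If $q$ is real, the signature of $\A_q$ is $\ind_q$, by the Eisenbud--Levine--Khimshiashvili theorem \cite{EL}. So $\pi_q$ is the maximal dimension of a positive semidefinite real subspace of $\A_q$. A pair of conjugate points has signature zero, and contributes $\mu_q$ positive directions.

In particular, $\pi_q\ge0$ always. At a center, $\pi_q=1$ if it is nondegenerate, and $\pi_q\ge2$ otherwise. Since $\R\Pj^2$ has Euler characteristic $1$,
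\begin{equation}\label{E:total}
\sum_q2\pi_q=d^2+d+2 .
\end{equation}

\subsection{Invariant curves}

Let $\Gamma$ be a reduced invariant algebraic curve, with local equation $f$. The local cofactors $v\mapsto v(f)/f$ define an element $k_\Gamma\in\A$, supported on $\Gamma$. A local section $R$ of $\Omega_\F$ restricts to a meromorphic $1$-form $R|_\Gamma$ on the normalization of $\Gamma$. Its poles lie over the singularities of $\F$.

\begin{lemma}\label{L:cofactor}
The number $\langle k_\Gamma,R\rangle_q$ is the sum of the residues of $R|_\Gamma$ over $q$. In particular, $k_\Gamma\in U^\perp$.
\end{lemma}
\begin{proof}
Choose coordinates such that $v_2$ and $f$ are coprime. Write $v(f)=kf$, and identify $R$ with $R(v)$. We have $kf\equiv f_xv_1$ modulo $v_2$. Omitting $dx\wedge dy$, the transformation law for residues gives
\[
\Res_q\begin{bmatrix}Rk\\ v_1,\ v_2\end{bmatrix}
=\Res_q\begin{bmatrix}Rkf\\ fv_1,\ v_2\end{bmatrix}
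=\Res_q\begin{bmatrix}Rf_xv_1\\ fv_1,\ v_2\end{bmatrix}
=\Res_q\begin{bmatrix}Rf_x\\ f,\ v_2\end{bmatrix}.
\]
The last term is the sum of the residues of $R\,dy/v_2=R|_\Gamma$ over $q$. The second assertion is the residue theorem on $\Gamma$.
\end{proof}

\subsection{Independence of the centers}

Let $C$ be the set of nondegenerate centers of $V$. Let $c'$ be its cardinality, $c''$ the number of degenerate centers, and $c=c'+c''$.

\begin{prop}\label{P:independence}
If $L$ is not invariant, then $c\le b_{n-1}+1\le m_n$. If $L$ is invariant, then
\[
c'=b_n-\dim I_C(n-1)\qquad\text{and}\qquad c'+2c''\le b_n .
\]
\end{prop}
\begin{proof}
The first assertion follows from (\ref{E:total}) with $d=n-1$.

Suppose that $L$ is invariant. By Lemma \ref{L:cofactor} and the Camacho--Sad formula \cite{CS}, we have $k_L\in U^\perp$ and $\langle k_L,k_L\rangle=1$. Hence $\sum_{q\in L}\pi_q\ge1$, and (\ref{E:total}) gives $c'+2c''\le b_n$.

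The space $U$ consists of the polynomials of degree at most $n-1$. It remains to show that the points of $C$ impose independent conditions on it. Otherwise, there is a nonzero real element $w\in U^\perp$ supported on $C$. We have $\langle w,w\rangle>0$ and $\langle w,k_L\rangle=0$. So $w$ and $k_L$ span a positive definite plane in $U^\perp$. This plane meets the isotropic subspace $U$ trivially, which contradicts $\dim U^\perp/U=1$.
\end{proof}

\section{Integrable vector fields}\label{S:integrable}

This section is devoted to Theorem \ref{THM:integrable}. By Proposition \ref{P:independence}, we may assume that $L$ is invariant. Set $e_q=2\pi_q-2$ if $q$ is a center, and $e_q=2\pi_q$ otherwise. These numbers are nonnegative, and (\ref{E:total}) becomes
\[
2c=n^2+n+2-\sum_qe_q .
\]
It is therefore enough to prove that
\begin{equation}\label{E:goal}
\sum_qe_q\ge n+1 .
\end{equation}

\subsection{Inverse integrating factors}

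\begin{prop}\label{P:darboux}
If $V$ has an inverse integrating factor $F$ of degree at most $n+1$, then (\ref{E:goal}) holds.
\end{prop}
\begin{proof}
Taking real or imaginary parts, we may assume that $F$ is real. Let $\widehat F$ be its homogenization in degree $n+2$. It is divisible by the equation $z$ of $L$. Let $\Omega$ be the homogeneous $1$-form defining $\F$.

Write $\widehat F=\prod f_i^{s_i}$, where the $f_i$ are irreducible and permuted by complex conjugation. Set $u=\prod f_i^{s_i-1}$. By the description of closed rational $1$-forms \cite{CM},
\[
\frac{\Omega}{\widehat F}=\sum\alpha_i\frac{df_i}{f_i}+d\Big(\frac gu\Big),
\]
where $\sum\alpha_i\deg f_i=0$, and $g$ is real and homogeneous of the same degree as $u$.

We first approximate $\F$ by a logarithmic foliation. If $u$ is not constant, replace $d(g/u)$ by $\epsilon^{-1}d\log\big((u+\epsilon g)/u\big)$, and replace $\widehat F$ by $(u+\epsilon g)\prod f_i$, for a small real $\epsilon$. Then perturb the factors and the residues generically, preserving the symmetry under conjugation and the linear relation among the residues.

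We obtain a real logarithmic foliation $\F'$ of degree $n$, as close to $\F$ as we wish. Its polar curve has degree $n+2$ and is close to $\widehat F=0$. This curve has smooth components, normal crossings and nonzero residues, and one of its components is a real line.

\begin{claim}
There is a set $\B$ of at least $n+1$ crossing points of the polar curve, each of which is either non-real or real of index $1$.
\end{claim}

Suppose first that some component $Z$, of degree $a$, is not real. Then $2\le2a\le n+1$. Let $\B$ be the intersection of $Z\cup\overline Z$ with the union of the other components. It has $2a(n+2-2a)\ge n+1$ points. None of them is real, since there are no triple points.

Suppose now that all the components are real. Let $Z_+$ and $Z_-$ be the unions of those with positive and negative residue. Both are nonempty, and their degrees add up to $n+2$. So $\B=Z_+\cap Z_-$ has at least $n+1$ points. At a real point of $\B$ the residues have opposite signs, so the index is $1$. This proves the claim.

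Let $q$ be a singularity of $\F$, and let $\B_q$ be the set of points of $\B$ near $q$. Milnor numbers and indices are conserved under deformation. Hence $2\pi_q$ is the sum of the numbers $2\pi_{q'}$ over the singularities $q'$ of $\F'$ near $q$. A point of $\B$ contributes $1$ to this sum if it is non-real, and $2$ if it is real. Thus $e_q\ge|\B_q|$ when $q$ is not a center.

Let $q$ be a center. Its index is $1$, so some real singularity $q'$ of $\F'$ near $q$ has positive index, and $2\pi_{q'}\ge2$. If $q'\notin\B$, we get $e_q\ge|\B_q|$ at once.

If $q'\in\B$, we are in the second case of the claim. The real curve $F=0$ is invariant, so it has no half-branch ending at the center $q$. Hence a small circle around $q$ avoids it, and also avoids the polar curve of $\F'$. Inside this circle, the real parts of $Z_+$ and $Z_-$ are unions of closed curves, so they cross an even number of times. Therefore $\B_q$ contains at least two real points, and again $e_q\ge|\B_q|$.

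Summing over $q$ gives (\ref{E:goal}).
\end{proof}

\subsection{Rational first integrals}

\begin{prop}\label{P:rational}
If $V$ has a rational first integral, then (\ref{E:goal}) holds.
\end{prop}
\begin{proof}
We may take the first integral to be $f/g$, where $f$ and $g$ are real, coprime and homogeneous of the same degree. Replace $f$ by a general real member of the pencil. Then $\Gamma=\{f=0\}$ is reduced, and the singularities of $\F$ on $\Gamma$ are exactly the base points of the pencil.

Let $q$ be a base point. Locally $v(f)=kf$ and $v(g)=kg$, with the same cofactor $k$. So $k_\Gamma$ restricts to $dg/g$ on $\Gamma$. By Lemma \ref{L:cofactor}, for all $R,S\in\germe_q$,
\begin{equation}\label{E:semidefinite}
\langle Rk_\Gamma,Sk_\Gamma\rangle_q=R(q)\,S(q)\,(f\cdot g)_q ,
\end{equation}
where $(f\cdot g)_q>0$ is the intersection multiplicity. Let $l_q\ge1$ be the dimension of the submodule $\germe_qk_\Gamma\subset\A_q$.

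\begin{claim}
We have $e_q\ge l_q$.
\end{claim}

If $q$ is not real, then $e_q=\mu_q\ge l_q$. If $q$ is real, (\ref{E:semidefinite}) shows that $\germe_qk_\Gamma$ is positive semidefinite, so $\pi_q\ge l_q$. This proves the claim, unless $q$ is a center and $l_q=1$.

In that case the maximal ideal annihilates $k_\Gamma$, while $\langle k_\Gamma,k_\Gamma\rangle_q\ne0$. So $k$ is a unit and $\mu_q=1$. Then $q$ is a Morse center. It lies on only two invariant branches, and cannot be a base point. This proves the claim.

Let $Z\subset\Pj^2$ be the finite subscheme defined by the annihilator of $k_\Gamma$. Its length is $\sum l_q$. The functional $\langle k_\Gamma,\cdot\,\rangle$ is nonzero and factors through $H^0(Z,\germe_Z(n-1))$. By Lemma \ref{L:cofactor}, it vanishes on $U$. So $Z$ does not impose independent conditions on curves of degree $n-1$. Every subscheme of length at most $n$ does impose independent conditions on them. Hence $\sum e_q\ge\sum l_q\ge n+1$.
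\end{proof}

Propositions \ref{P:darboux} and \ref{P:rational} prove Theorem \ref{THM:integrable}.

\section{Bounds for the number of centers}\label{S:bounds}

\subsection{Proof of Theorem \ref{THM:main}}

Suppose that $c>m_n$. By Proposition \ref{P:independence}, the line at infinity is invariant. By Theorem \ref{THM:integrable}, $V$ has no rational first integral and no inverse integrating factor of degree at most $n+1$. By hypothesis, $V$ is then not $p$-closed.

Theorem \ref{THM:factor} now provides a nonzero polynomial $G\in I_C(n-2)$. The polynomials $G$, $xG$ and $yG$ belong to $I_C(n-1)$, so Proposition \ref{P:independence} gives $c'\le b_n-3$. Moreover,
\[
2c=c'+(c'+2c'')\le2b_n-3 ,
\]
so $c\le b_n-2$. \qed

\subsection{Proof of Corollary \ref{COR:low}}

We have
\[
m_4=8=b_4-2,\quad m_5=13=b_5-2,\quad m_6=18=b_6-3,\quad m_7=25=b_7-3 .
\]
Thus (a) and (b) follow from Theorem \ref{THM:main} and Lemma \ref{L:nonresonant}. Example \ref{Ex:sharp} below shows that the bounds are attained.

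If the conjecture holds, Theorem \ref{THM:main} applies to every vector field with coprime coefficients. If the coefficients have a common factor, dividing by it lowers the degree and preserves the centers. Proposition \ref{P:independence} then gives $c\le b_{n-1}\le m_n$. \qed

\begin{ex}\label{Ex:sharp}
Let $T$ be the Chebyshev polynomial of degree $n+1$, and let $H=T(x)+T(y)$. All the critical points of $H$ are real and nondegenerate. Those on the levels $H=\pm2$ are extrema, and there are $\lceil n/2\rceil^2+\lfloor n/2\rfloor^2=m_n$ of them. The others are saddles on the level $H=0$.

This level is the union of the curves
\[
(x,y)=\Big(\cos t,\ \cos\big(t+\tfrac{(2j+1)\pi}{n+1}\big)\Big),
\]
which are ellipses and possibly a line. Hence each saddle is a crossing of two components. Let $f$ be a real equation of a component through a saddle. For a small irrational number $\epsilon$, the $1$-form
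\[
dH+\epsilon H\,df/f
\]
defines a vector field of degree $n$ with first integral $H|f|^\epsilon$. The $m_n$ extrema persist as nondegenerate centers, and the chosen saddle is non-resonant.
\end{ex}

\subsection{Proof of Theorem \ref{THM:rank}}

We may assume that $C$ is nonempty. Propositions \ref{P:independence} and \ref{P:rank} give
\[
c'=b_n-\dim I_C(n-1)\le b_n-r+1 .
\]
The last assertion follows from $b_n-m_n=\lfloor n/2\rfloor$. \qed

\begin{ex}
Let $l_0,\dots,l_n$ be real affine functions defining lines in general position. Let $\lambda_0,\dots,\lambda_n$ be positive numbers with sum $1$, linearly independent over $\Q$. The $1$-form $\prod l_i\cdot\sum\lambda_i\,dl_i/l_i$ defines a vector field of degree $n$ with $r=n+1$.

Its first integral $\sum\lambda_i\log|l_i|$ is strictly concave on each of the $b_n-n$ bounded regions of the arrangement. So each of these regions contains a nondegenerate center, and the bound of Theorem \ref{THM:rank} is attained in every degree.
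\end{ex}

\end{document}
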